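\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\F}{\mathbb{F}}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\epsilon}
\newcommand{\de}{\delta}
\newcommand{\La}{\Lambda}
\newcommand{\Th}{\Theta}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\WD}{\widehat{W}}
\newcommand{\hu}{\hat{u}}
\newcommand{\hw}{\hat{w}}
\newcommand{\Proof}{\noindent{\bf Proof: }}
\newcommand{\End}{\hfill$\square$\medskip}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}

\begin{document}
\title{The closures of all Bruhat and Birkhoff cells\\ of a Kac-Moody monoid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
The face monoid of a symmetrizable Kac-Moody group has four decompositions into double cosets of opposite Borel subgroups $B$, $B^-$. C. Mokler found the Zariski closures of the cells for three of them. The closures of the cells $B\hw B^-$ were left open, even inside the group.

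We determine the closures for all four decompositions. We do so for every generalized Cartan matrix, every infinite field, and the monoid of any family of integrable modules in the category $\cal O$. All closures are zero sets of generalized minors. The fourth closure relation is in general not an order: if the Cartan matrix has no component of finite type, every cell $BwB^-$ of the group is dense. We also determine the closures in a finer, inductive topology. There all four relations are partial orders, and the fourth extends an order which Mokler had defined combinatorially.
\end{abstract}

\section*{Introduction}

Let $G$ be a minimal Kac-Moody group with Weyl group $W$ and opposite Borel subgroups $B=B^+$ and $B^-$. Every pair of signs $(\eps,\de)$ gives a partition of $G$ into cells $B^\eps wB^\de$, $w\in W$. In the symmetrizable case and in characteristic zero, V. Kac and D. Peterson \cite{KP} defined a Zariski topology on $G$ by the matrix coefficients of the integrable highest weight modules. They proved that the closure relation of the cells is the Bruhat order for $(+,+)$ and $(-,-)$, and its reverse for $(-,+)$. Inversion is in general not a morphism of $G$, so nothing follows for $(+,-)$.

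C. Mokler \cite{M1} completed $G$ to the face monoid $\widehat G$, whose cells $B^\eps\hw B^\de$ are indexed by the Weyl monoid $\WD$. The main theorem of \cite{M2}, Theorem 2.3, describes their Zariski closures for the same three pairs of signs. Remark (4) after Definition 2.1 of \cite{M2} leaves the pair $(+,-)$ open, for $\widehat G$ as well as for $G$. In \cite{M3} Mokler defined four partial orders $\leq_{\eps\de}$ combinatorially on each $W\times W$-orbit of $\WD$ and computed the lengths of their maximal chains. Three of them come from the closure relations of \cite{M2}.

For reductive algebraic monoids the closure relation is due to E. A. Pennell, M. S. Putcha and L. E. Renner \cite{PPR}. There the longest element of $W$ makes the four cases equivalent. Z. Li, Z. Li and Mokler \cite{LLM} attached a monoid to a single highest weight module of a complex Kac-Moody group and obtained its Bruhat and Birkhoff decompositions. Closures of Birkhoff cells of the group in the Kac-Peterson topology, for which inversion is continuous, were studied by T. Hartnick, R. K\"ohl and A. Mars \cite{HKM}.

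\medskip
We solve the closure problem for all four pairs of signs, without assumptions on symmetrizability or on the characteristic. The class of monoids $M$ which we treat contains the three classes just mentioned.

Section \ref{SZ} deals with the Zariski topology, and its main result is Theorem \ref{main}. For the face monoid and the pair $(+,-)$ it reads as follows, in the notation of \cite{M2}. Let
\[
 \hu=a\,c\;\varepsilon(R(\Th))\,b^{-1},\qquad \hw=w_1\,\varepsilon(R(\Th'))\,w_2^{-1},
\]
where $a,b\in W^{\Th\cup\Th^\bot}$, $c\in W_{\Th^\bot}$ and $w_1,w_2\in W$. Consider the product of the finite irreducible factors of $W_{\Th^\bot}$. Let $w_0$ be its longest element and $c_\fin$ the projection of $c$ to it. Then $B\hu B^-\subseteq\overline{B\hw B^-}$ if and only if $\Th\supseteq\Th'$ and
\[
 a\,c_\fin w_0\leq w_1z\quad\text{and}\quad b\,w_0\leq w_2z\quad\text{for some } z\in W_{\Th'^\bot}.
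\]
Thus the closure forgets the components of $c$ in the infinite factors. We show that it forgets nothing else, we decide which cells are locally closed, and we give set-theoretic equations for all closed unions of cells.

Section \ref{SI} deals with the inductive topology of a natural exhaustion of $M$. For three pairs of signs it has the same cell closures as the Zariski topology. For $(+,-)$ we obtain in Theorem \ref{ind} a partial order on all of $\WD$. On the $W\times W$-orbits it is the order $\leq_{+-}$ of \cite{M3}, which thereby receives a geometric meaning.

\medskip
Two methods are taken from earlier work. Degenerating a cell by elements of the closure of a Borel subgroup goes back to \cite{PPR}. Testing an inclusion by one extremal matrix coefficient is the method of \cite{M2}. The pair $(+,-)$ requires two further arguments. First, root groups of large height are invisible to any given regular function, while their reflections can be arbitrarily large in the Bruhat order. This causes the density. Second, on each member of the exhaustion the big cell of type $(+,-)$ of a Levi subgroup is described by a condition of linear independence. This replaces the missing lowest weight modules.

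\tableofcontents

\section{Preliminaries}

We use the standard theory of Kac-Moody root systems \cite{K}, Coxeter groups \cite{BB}, and minimal Kac-Moody groups and their twin BN-pairs \cite{Ti}, \cite{AB}. For the monoids of \cite{M1} and \cite{LLM} the algebraic structure described below is known, and invariant subcones of the Tits cone are studied in \cite{M4}. We give proofs in the generality that we need. Throughout, $\F$ is an infinite field.

\head{The Weyl group:}
Let $A=(a_{ij})_{i,j\in I}$, $I=\{1,\dots,n\}$, be any generalized Cartan matrix. Let $H$, $P$ be dual lattices of finite rank, with linearly independent $h_i\in H$ and linearly independent $\al_i\in P$ such that $\al_j(h_i)=a_{ij}$. Write $\mu\leq\nu$ if $\nu-\mu$ is a sum of simple roots. Let $\Phi=\Phi^+\cup\Phi^-$ be the set of real roots. Denote the coroot and the reflection of $\al\in\Phi$ by $h_\al$ and $\sigma_\al$, and put $\sigma_i=\sigma_{\al_i}$.

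For $J\subseteq I$ we have the parabolic subgroup $W_J$, its real roots $\Phi_J$, and the set $W^J$ of minimal representatives of $W/W_J$. The projection $w\mapsto w^J$ onto $W^J$ preserves the Bruhat order. We write $\leq^+$ for the Bruhat order $\leq$ and $\leq^-$ for its reverse.

The Tits cone $X=W\overline C\subseteq P\otimes\mathbb R$ is convex, and the dominant chamber $\overline C$ is a strict fundamental domain. The stabilizer of a point of $\overline C$ is generated by simple reflections. Any $\mu\in X$ reaches $\overline C$ after finitely many steps $\mu\mapsto\sigma_i\mu$ with $\mu(h_i)<0$. See \cite[Proposition 3.12]{K}.

\head{The Kac-Moody group:}
Let $G$ be the minimal Kac-Moody group over $\F$ of these data, with torus $T={\rm Hom}(P,\F^\times)$ and $W=N/T$. Fix representatives $n_w\in N$, and regard $w$ also as the set $n_wT$. For $\al\in\Phi^+$ there is a homomorphism $\phi_\al:{\rm SL}_2(\F)\to G$. Its image $S_\al$ is generated by the root groups $U_{\pm\al}=x_{\pm\al}(\F)$. It is conjugate to one of the groups $S_i=S_{\al_i}$, and these generate $G$ together with $T$. We have $B^\pm=TU^\pm$, where $U^\pm$ is generated by the $U_\al$, $\al\in\Phi^\pm$.

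For all signs $\eps,\de$ the group $G$ is the disjoint union of the cells $B^\eps wB^\de$, and
\begin{equation}\label{tits}
 xB^\eps w\subseteq\bigcup_{x'\leq x}B^\eps x'wB^\de,\qquad
 wB^\de y\subseteq\bigcup_{y'\leq y}B^\eps wy'B^\de\qquad(x,y,w\in W).
\end{equation}
Moreover $BwB=U_w\,wB$, where $U_w$ is generated by the $U_\al$ with $\al\in\Phi^+\cap w\Phi^-$. The same facts hold in the Levi subgroup $G_J$ generated by $T$ and the $U_\al$, $\al\in\Phi_J$, with its Borel subgroups $B_J^\pm=TU_J^\pm$. We usually omit the sign $+$.

\head{The monoid $M$:}
We say that a $G$-module $L$ over $\F$ is an {\it integrable module in $\cal O$} if
\begin{itemize}
\item $L$ is a direct sum of finite dimensional weight spaces $L_\mu$, $\mu\in P$;
\item there is a finite subset of $P$ such that every weight is below one of its elements;
\item through each $\phi_\al$, it is a union of finite dimensional rational ${\rm SL}_2$-modules.
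\end{itemize}
Then $x_\al(s)v-v\in\sum_{k\geq1}L_{\mu+k\al}$ for $v\in L_\mu$ and $\al\in\Phi$. Only finitely many weights of $L$ lie above a given element of $P$. Hence all weights lie in $X$, and all $\al$-strings of weights are finite.

Fix a nonempty family of nonzero modules of this kind, and let $V$ be its direct sum. The weights of $V$ generate a $W$-invariant convex cone $Y\subseteq X$. A face $F$ of $Y$, always assumed nonempty, is generated by the weights which it contains, and $F=Y\cap{\rm span}\,F$. A face which contains a relative interior point of $F$ contains $F$. Let $e(F)\in{\rm End}(V)$ be the identity on $V_\mu$ for $\mu\in F$, and zero on the other weight spaces. Define
\[
 M:=\text{the submonoid of ${\rm End}(V)$ generated by $G$ and all $e(F)$.}
\]
We do not distinguish in notation between elements of $G$ and their images in $M$.

Let $V^\vee$ be the direct sum of the duals of the weight spaces of the members of the family. It is stable under $M$, since strings are finite. The functions $m\mapsto\xi(mv)$, $\xi\in V^\vee$, $v\in V$, generate an algebra $\F[M]$. Its zero sets define the {\it Zariski topology}, whose closure we denote by $\overline Z$. Left and right multiplications are continuous.

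The monoid $M$ acts on tensor products and exterior powers of members of the family. Their matrix coefficients lie in $\F[M]$, and $e(F)$ acts on them by the same rule as on $V$, because $F$ is a face. So we may assume that the family is closed under these operations and contains the trivial module. This changes none of $Y$, $M$, $\F[M]$.

\head{Examples:}
{\bf (1)} In the setting of \cite{M2}, the family of all $L(\La)$, $\La\in P\cap\overline C$, gives $Y=X$ and $M=\widehat G$, with the same coordinate ring.
{\bf (2)} A single module $L(\La)$ over $\mathbb C$, with the scalars adjoined to $T$, gives the monoid of \cite{LLM}.
{\bf (3)} If $A$ is of finite type, $\F$ is algebraically closed and $\dim V<\infty$, then $M$ is the closure of the image of $G$ in ${\rm End}(V)$, see \cite{Re}. Every irreducible reductive monoid arises in this way.

\head{Fundamental faces:}
A face $R$ of $Y$ is {\it fundamental} if its relative interior meets $\overline C$. Every face is $W$-conjugate to a fundamental one. To a fundamental face $R$ we attach
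\[
 e:=e(R),\quad \Th:=\{i\mid h_i=0\text{ on }R\},\quad K:=\{i\mid\al_i\in{\rm span}\,R\},\quad J:=\Th\cup K.
\]
The data of a second fundamental face $R'$ are written $e',\Th',K',J'$. For $\widehat G$ the fundamental faces are the $R(\Th)$ with $\Th$ special, and $K=\Th^\bot$.

\begin{Prop}\label{face} Let $R$ be a fundamental face.

{\bf a)} We have $a_{ij}=0$ for $i\in\Th$, $j\in K$, and $R=W_K(R\cap\overline C)$.

{\bf b)} The elements of $G_K$ commute with $e$. For $\al\in(\Phi^+\setminus\Phi_K)\cup\Phi_\Th$ we have $U_\al e=\{e\}=eU_{-\al}$. In particular
\[
 Be=eB_K,\qquad eB^-=B_K^-e,
\]
and every element of $W_\Th$ has a representative $n$ with $ne=e=en$.

{\bf c)} The relative interior of $R$ contains a dominant weight $\La$ with stabilizer $W_\Th$ for which the following exist: a $U$-fixed vector $v_\La$ of weight $\La$ in a member of the family, and a $U^-$-invariant $\xi_\La\in V^\vee$ which vanishes on all $V_\mu$, $\mu\neq\La$, such that $\xi_\La(v_\La)=1$.

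{\bf d)} If $R'$ is fundamental and $w\La\in R'$, then $R\subseteq R'$ and $w\in W_{K'}W_\Th$.
\end{Prop}

\Proof
{\bf a)} The first claim is immediate. The group $W_K$ preserves ${\rm span}\,R$, hence $R$. Let $\lambda$ be a dominant relative interior point of $R$, and let $\mu\in R$ with $\mu(h_i)<0$. The half-open segment $[\lambda,\mu)$ contains a point fixed by $\sigma_i$. This is a relative interior point, so $\sigma_iR=R$. As $\mu-\sigma_i\mu$ is a nonzero multiple of $\al_i$, we get $i\in K$. Thus $\mu$ is moved into $\overline C$ by $W_K$.

{\bf b)} Let $\al\in\Phi_K$. Two weights which differ by a multiple of $\al$ are both in $R$ or both outside $R$. This gives the first claim.

Now let $\al\in(\Phi^+\setminus\Phi_K)\cup\Phi_\Th$. Since $W_K$ permutes $\Phi^+\setminus\Phi_K$, part a) shows $h_\al\geq0$ on $R$. It suffices to prove that $\nu=\mu+k\al\notin Y$ for $\mu\in R$ and $k>0$. Otherwise $\mu$ lies strictly between the points $\nu$ and $\sigma_\al\nu=\mu-(\mu(h_\al)+k)\al$ of $Y$. Then $\sigma_\al\nu\in R$, although $(\sigma_\al\nu)(h_\al)<0$.

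{\bf c)} Let $\mu\in R$ be a weight of a member $L$ of the family. Let $E$ be the sum of the $L_\nu$ with $\nu\in R$, $\nu\geq\mu$, and $E'$ the sum of the other weight spaces of $L$. Then $d=\dim E$ is finite. By b), $E$ is $B$-stable and $E'$ is $B^-$-stable. A generator of $\bigwedge^dE\subseteq\bigwedge^dL$ is therefore $U$-fixed. The functional $\bigwedge^dL\to\bigwedge^d(L/E')\cong\F$ is $U^-$-invariant and nonzero on this generator. The weight $\La_\mu$ of the generator lies in $\mu+R$.

By the representation theory of ${\rm SL}_2$ we have $\La_\mu(h_i)\geq0$, with equality only if $S_i$ fixes the generator. In that case $n_{\sigma_i}E=E$, so $\sigma_i\mu\geq\mu$, that is, $\mu(h_i)\leq0$.

For each $i\notin\Th$ there is a weight $\mu\in R$ with $\mu(h_i)\neq0$. We can assume $\mu(h_i)>0$, since otherwise $\sigma_i\mu\in R$ by the proof of a). Choose a finite set of weights in $R$ which spans ${\rm span}\,R$ and contains such a weight for each $i\notin\Th$. Let $\La$ be the sum of the corresponding $\La_\mu$. The tensor products of the vectors and of the functionals, suitably scaled, have the required properties.

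{\bf d)} By a) there is $z\in W_{K'}$ with $z^{-1}w\La\in R'\cap\overline C$. Hence $z^{-1}w\La=\La$. So $z^{-1}w\in W_\Th$ and $\La\in R'$, which gives $R\subseteq R'$.
\End

We fix $\La,v_\La,\xi_\La$ for each fundamental face. By a), $W_J=W_K\times W_\Th$ and $W^\Th=W^JW_K$. By d), the stabilizer of $R$ is $W_J$, and distinct fundamental faces are not conjugate.

\head{The Weyl monoid and the cells:}
The sets $n_we(F)T\subseteq M$ form a monoid $\WD$. By Proposition \ref{face} b), c), such a set can be identified with the partial bijection $w|_F:F\to wF$. In particular it has a domain and a range, which are faces. Every element of $\WD$ has a unique {\it normal form}
\[
 a\,c\,e\,b^{-1},\qquad e=e(R),\ R\text{ fundamental},\quad a,b\in W^J,\quad c\in W_K.
\]
Its domain is $bR$ and its range is $aR$. This is normal form III of \cite{M2}. The elements $\hw\,e(F)$ are called the {\it restrictions} of $\hw$. Since $aB_K^\pm a^{-1}\subseteq B^\pm$ for $a\in W^J$, we have
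\begin{equation}\label{levi}
 a\,(B_K^\eps\,c\,B_K^\de)\,e\,b^{-1}\ \subseteq\ B^\eps\,aceb^{-1}\,B^\de .
\end{equation}

\begin{Prop}\label{res} Let $R,R'$ be fundamental, $x,y\in W^\Th$, and $\hw=w_1e'w_2^{-1}$ with $w_1,w_2\in W$. The following are equivalent:

(i) $\hw$ maps $y\La$ to $x\La$.

(ii) $R\subseteq R'$, and $x=(w_1z)^\Th$, $y=(w_2z)^\Th$ for some $z\in W_{K'}$.

(iii) $xey^{-1}$ is a restriction of $\hw$.
\end{Prop}

\Proof If (i) holds, then $w_2^{-1}y\La\in R'$, and Proposition \ref{face} d) gives (ii). If (ii) holds, then $xey^{-1}=w_1e(zR)w_2^{-1}$ with $zR\subseteq R'$, which is (iii). Clearly (iii) implies (i).
\End

\begin{Prop}\label{dec} For all signs $\eps,\de$, the monoid $M$ is the disjoint union of the cells $B^\eps\hw B^\de$, $\hw\in\WD$.
\end{Prop}

\Proof For fundamental faces $R,R'$ we have $eGe'=eB^-NBe'=B_K^-\,eNe'\,B_{K'}$. Hence the union of the sets $GeG$ is closed under multiplication and equals $M$. By Proposition \ref{face} b),
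\[
 Ge=B^\eps NBe=\bigcup_{a\in W^J}B^\eps aG_Ke,\qquad eG=eB^-NB^\de=\bigcup_{b\in W^J}eG_Kb^{-1}B^\de.
\]
The decomposition of $G_K$ and (\ref{levi}) now show that the cells cover $M$.

Suppose $g\hat n=\hat n'g'$ with $g\in B^\eps$, $g'\in B^\de$, $\hat n\in\hw$, $\hat n'\in\hw'$. Apply both sides to a nonzero vector whose weight $\mu$ is in the domain of $\hw$. The component of weight $\hw\mu$ on the left is nonzero. Hence $\hw\mu=\hw'\nu$ for a weight $\nu$ with $\de(\nu-\mu)\geq0$. By symmetry $\hw'\nu=\hw\mu'$ for a weight $\mu'$ with $\de(\mu'-\nu)\geq0$. So $\mu'=\mu=\nu$. Thus $\hw'$ extends $\hw$, and by symmetry they are equal.
\End

\head{The inductive topology:}
We first note that $e(F)\in\overline T$ for every face $F$. Indeed, a product of matrix coefficients of weight vectors restricts on $T$ to a function $\gamma\mu$, where $\gamma\in\F$ and $\mu$ is the sum of the weights. Its value at $e(F)$ is $\gamma$ if $\mu\in F$, and $0$ otherwise. As $\F$ is infinite, the characters $\mu$ are linearly independent. So a function of $\F[M]$ which vanishes on $T$ vanishes at $e(F)$.

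For $k\geq0$ let $M_k$ be the Zariski closure of $(S_1S_2\cdots S_n)^k\,T$. Then $M_kM_l\subseteq M_{k+l}$, and hence $M=\bigcup_kM_k$. A set is closed in the {\it inductive topology} if its intersection with every $M_k$ is Zariski closed. We write $\cl(Z)$ for the closure in this topology. We have $\cl(Z)\subseteq\overline Z$, with equality if $Z$ lies in some $M_k$. Left and right multiplications are again continuous.

Consequently $Z=\cl(B^\eps\hw B^\de)$ is a union of cells, and
\begin{equation}\label{stable}
 \cl(B^\eps)\,Z\,\cl(B^\de)\subseteq Z.
\end{equation}
As $e(F)\in\cl(T)$, the set $Z$ contains all restrictions of $\hw$. The next proposition supplies the other degenerations which we need. Part b) follows the argument of \cite{PPR} and \cite{M2}.

\begin{Prop}\label{deg}
{\bf a)} Let $K\subseteq I$ and $w,w'\in W_K$ with $w'\leq^{\eps\de}w$, where $\eps\de$ is the product of the signs. Then $w'\subseteq\cl(B_K^\eps wB_K^\de)$.

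{\bf b)} Let $R$ be fundamental, $a\in W^J$, and $x\in W$ with $x\leq a$. Then $xea^{-1}\subseteq\cl(B)$ and $aex^{-1}\subseteq\cl(B^-)$.
\end{Prop}

\Proof {\bf a)} We may assume $w'=\sigma_\al w$ with $\al\in\Phi_K\cap\Phi^\eps$. The inequality says that $-w^{-1}\al\in\Phi^\de$. Hence $U_\al TU_{-\al}n_w\subseteq B_K^\eps wB_K^\de$. The big cell of ${\rm SL}_2(\F)$ is Zariski dense, and $S_{\eps\al}T$ lies in some $M_k$. So the inductive closure contains $S_{\eps\al}Tn_w$, and with it $w'$.

{\bf b)} We have $BaB\,ea^{-1}=B\,ae\,B_K\,a^{-1}\subseteq B\,e(aR)\,B\subseteq\cl(B)$, and $x\subseteq\cl(BaB)$ by a). In the same way $ae\,B^-a^{-1}B^-\subseteq\cl(B^-)$ and $x^{-1}\subseteq\cl(B^-a^{-1}B^-)$.
\End

\section{Closures in the Zariski topology\label{SZ}}

For $K\subseteq I$ let $K_\fin$ be the union of its components of finite type, and $K_\infty=K\setminus K_\fin$. We write $c=c_\fin c_\infty$ according to $W_K=W_{K_\fin}\times W_{K_\infty}$. We begin with the density of the cells of type $(+,-)$. It rests on the following lemma, whose proof is an instance of the numbers game \cite[Section 4.3]{BB}.

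\begin{Lemma}\label{refl} Let $K\subseteq I$ be connected and not of finite type, and let $c,c'\in W_K$. Then $\sigma_\beta c'\geq c$ for infinitely many positive roots $\beta\in\Phi_K$.
\end{Lemma}

\Proof {\bf (a)} Let $\beta\in\Phi_K$ be positive. Then $\beta(h_i)<0$ for some $i\in K$. Otherwise \cite[Theorem 4.3]{K} would give $\beta(h_i)=0$ for all $i\in K$, contrary to $\beta(h_\beta)=2$. For such an $i$, the coroot $\sigma_\beta h_i=h_i-\beta(h_i)h_\beta$ is positive and different from $h_i$. So $\sigma_i\sigma_\beta h_i$ is positive too, and $l(\sigma_i\sigma_\beta\sigma_i)=l(\sigma_\beta)+2$.

{\bf (b)} Start with $\beta_0=\al_{i_0}$, $i_0\in K$, and put $\beta_{k+1}=\sigma_{i_{k+1}}\beta_k$. Here $i_{k+1}$ is chosen among the $i\in K$ with $\beta_k(h_i)<0$ so that its last use is as early as possible, unused indices being preferred. By (a),
\[
 \sigma_{\beta_k}=\sigma_{i_k}\cdots\sigma_{i_1}\sigma_{i_0}\sigma_{i_1}\cdots\sigma_{i_k}
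\]
is a reduced expression. In particular the $\beta_k$ are distinct.

Every index of $K$ is used infinitely often. If not, some $j$ which is used finitely often is adjacent to an index which is used infinitely often. After the last use of $j$ the integers $\beta_k(h_j)$ never increase, and they decrease infinitely often. So $j$ is eventually always available. It is then eventually preferred to all indices which are used infinitely often, a contradiction.

{\bf (c)} For all large $k$ the above expression therefore contains $l(c)+l(c')$ disjoint segments, each involving all $\sigma_i$, $i\in K$. Right multiplication by a simple reflection appends a letter to a reduced expression or deletes one letter from it. Hence $\sigma_{\beta_k}c'$ has a reduced expression with at least $l(c)$ such segments. By the subword property, $\sigma_{\beta_k}c'\geq c$.
\End

\begin{Theorem}\label{dense} Let $K\subseteq I$ and $c,c'\in W_K$ with $c_\fin=c'_\fin$. Then
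\[
 \overline{B_K\,c\,B_K^-}=\overline{B_K\,c'B_K^-}.
\]
In particular, if $A$ has no component of finite type, then $BwB^-$ is Zariski dense in $M$ for every $w\in W$.
\end{Theorem}

\noindent{\bf Remark:} In the setting of \cite{KP} the cell $B^-\sigma_iB$ is not dense, while its inverse is dense if $A$ has no component of finite type. So inversion is then not even Zariski continuous on $G$.\medskip

\Proof We may assume that $c$ and $c'$ differ only in the factor of one component of $K_\infty$. By symmetry it suffices to show that $n_{c'}$ lies in $Z=\overline{B_KcB_K^-}$. By Lemma \ref{refl} there are infinitely many positive $\beta\in\Phi_K$ with $\sigma_\beta c'\geq c$. For these put
\[
 g_\beta:=x_{-\beta}(-1)\,x_\beta(1)=x_\beta(-1)\;\phi_\beta\!\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
The second expression and Proposition \ref{deg} a) give $g_\beta n_{c'}\in B_K\,\sigma_\beta c'\subseteq Z$.

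Let $\mu$ be a weight of a member $L$ of the family. Only finitely many weights of $L$ lie above $\mu$. So for all but finitely many $\beta\in\Phi^+$, none of the $\mu+k\beta$, $k\geq1$, is a weight of $L$. Then $x_\beta(1)$ fixes every vector of $L_\mu$, and $x_{-\beta}(-1)$ fixes every functional in $L_\mu^*\subseteq V^\vee$. By the first expression for $g_\beta$, each matrix coefficient, and hence each $f\in\F[M]$, satisfies
\[
 f(g_\beta n_{c'})=f(n_{c'})\quad\text{for all but finitely many }\beta .
\]
If $f$ vanishes on $Z$, it follows that $f(n_{c'})=0$. Thus $n_{c'}\in Z$. The last claim follows because $G$ is dense in $M$.
\End

For a fundamental face $R$ and $x,y\in W^\Th$ we define the {\it generalized minor}
\[
 \Delta_{x,y}(m):=\xi_\La(n_x^{-1}\,m\,n_y\,v_\La),\qquad m\in M.
\]
The face $R$ is suppressed in the notation. Comparing weights shows that $\Delta_{x,x}=1$ on $U$ and on $U^-$.

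\begin{Lemma}\label{minor} Let $x,y\in W^\Th$.

{\bf a)} $\Delta_{x,y}$ is nonzero on $\hw\in\WD$ if and only if $xey^{-1}$ is a restriction of $\hw$.

{\bf b)} If $\Delta_{x,y}(g)\neq0$ for some $g\in B^\eps$, then $x\leq^\eps y$.

{\bf c)} If $\Delta_{x,y}(gmg')\neq0$, where $g\in B^\eps$, $m\in M$, $g'\in B^\de$, then $\Delta_{x_1,y_1}(m)\neq0$ for some $x_1,y_1\in W^\Th$ with $x\leq^\eps x_1$ and $y_1\leq^\de y$.
\end{Lemma}

\Proof {\bf a)} If the minor is nonzero on $\hw$, then $\hw$ maps $y\La$ to $x\La$, and Proposition \ref{res} applies. Conversely, if $xey^{-1}$ is a restriction of $\hw$, then $\hw\,n_yv_\La=Tn_xv_\La$.

{\bf b)} If $g_1\in B^-wB$ and $\xi_\La(g_1v_\La)\neq0$, then $w\in W_\Th$. So $x^{-1}B^\eps y$ meets $B^-W_\Th B$. For $\eps=+$, (\ref{tits}) yields $y'\leq y$ with $x^{-1}y'\in W_\Th$, whence $x\leq y'\leq y$. For $\eps=-$, it yields $x'\leq x$ with $x'^{-1}y\in W_\Th$, whence $y\leq x'\leq x$.

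{\bf c)} By Proposition \ref{dec} for the signs $(\eps,+)$, the nonzero vector $mg'n_yv_\La$ is a nonzero multiple of $g_1n_{x_1}v_\La$ for some $g_1\in U^\eps$, $x_1\in W^\Th$. Then $\Delta_{x,x_1}(gg_1)\neq0$, so $x\leq^\eps x_1$ by b). Also $\Delta_{x_1,y}(mg')\neq0$, because $\Delta_{x_1,x_1}(g_1)=1$.

By Proposition \ref{dec} for the signs $(-,\de)$, the nonzero functional $\xi_\La\circ n_{x_1}^{-1}m$ is a nonzero multiple of $\xi_\La\circ n_{y_1}^{-1}g_2$ for some $g_2\in U^\de$, $y_1\in W^\Th$. Then $\Delta_{y_1,y}(g_2g')\neq0$, so $y_1\leq^\de y$. Finally $\Delta_{x_1,y_1}(m)\neq0$, because $\Delta_{y_1,y_1}(g_2)=1$.
\End

The minor which detects a cell depends on the signs as follows.

\begin{Def} Fix $(\eps,\de)$. Let $\hu=aceb^{-1}$ be in normal form, and let $w_0$ be the longest element of $W_{K_\fin}$. The test pair of $\hu$ is
\[
 (u_1,u_2):=\begin{cases}
 (ac,\ b)&\text{for }(\eps,\de)=(+,+),\ (-,+),\\
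 (a,\ bc^{-1})&\text{for }(\eps,\de)=(-,-),\\
 (ac_\fin w_0,\ bw_0)&\text{for }(\eps,\de)=(+,-).
 \end{cases}
\]
We put $\hu^\circ:=u_1eu_2^{-1}$. So $\hu^\circ=ac_\fin eb^{-1}$ for $(+,-)$, and $\hu^\circ=\hu$ otherwise.
\end{Def}

By Theorem \ref{dense} and (\ref{levi}), in all four cases
\begin{equation}\label{circ}
 \overline{B^\eps\hu^\circ B^\de}=\overline{B^\eps\hu B^\de}.
\end{equation}

\begin{Theorem}\label{main} Let $\eps,\de\in\{+,-\}$. Let $\hu=aceb^{-1}$ be in normal form, with test pair $(u_1,u_2)$. Let $\hw=w_1e'w_2^{-1}$, where $R'$ is fundamental and $w_1,w_2\in W$. The following are equivalent:

(i) $B^\eps\hu B^\de\subseteq\overline{B^\eps\hw B^\de}$.

(ii) $\Delta_{u_1,u_2}$ does not vanish identically on $B^\eps\hw B^\de$.

(iii) $R\subseteq R'$, and there is $z\in W_{K'}$ with $u_1\leq^\eps(w_1z)^\Th$ and $(w_2z)^\Th\leq^\de u_2$.

(iv) $B^\eps\hu B^\de\subseteq\cl(B^\eps\hw^\circ B^\de)$.
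\end{Theorem}

\noindent{\bf Remarks:}
{\bf (1)} For $M=\widehat G$ and $(\eps,\de)\neq(+,-)$, the equivalence of (i) and (iii) is \cite[Theorem 2.3]{M2}.

{\bf (2)} Since $u_1,u_2\in W^\Th$, the inequalities for $(+,-)$ can be written $ac_\fin w_0\leq w_1z$ and $bw_0\leq w_2z$.

{\bf (3)} By (iv), $\overline{B^\eps\hw B^\de}=\cl(B^\eps\hw^\circ B^\de)$. So for $(\eps,\de)\neq(+,-)$ the two topologies give the same cell closures.\medskip

\Proof By Proposition \ref{res}, statement (iii) is equivalent to
\[
 (*)\qquad \hw\text{ has a restriction }xey^{-1},\ x,y\in W^\Th,\text{ with }u_1\leq^\eps x\text{ and }y\leq^\de u_2 .
\]
{\bf (a)} Clearly (iv) implies (i), by (\ref{circ}). If (i) holds, then $\overline{B^\eps\hw B^\de}$ contains $\hu^\circ$ by (\ref{circ}). The minor $\Delta_{u_1,u_2}$ is nonzero on $\hu^\circ$, and (ii) follows. By Lemma \ref{minor} c) and a), (ii) implies $(*)$.

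It remains to deduce (iv) from $(*)$. By $(*)$ the minor $\Delta_{x,y}$ is nonzero on $\hw$. By (\ref{circ}) it is nonzero somewhere on $B^\eps\hw^\circ B^\de$. Lemma \ref{minor} c) and a) show that $(*)$ also holds for $\hw^\circ$. So we assume from now on that $\hw=\hw^\circ$. Put $Z=\cl(B^\eps\hw B^\de)$. Then $xey^{-1}\subseteq Z$, and we must show $\hu\subseteq Z$. We use (\ref{stable}) and Proposition \ref{deg} throughout.

{\bf (b)} Let $\de=+$. From $y\leq b$ we get $yeb^{-1}\subseteq\cl(B)$, hence $xeb^{-1}\subseteq Z$. Therefore
\[
 B^\eps xB\,eb^{-1}=B^\eps xe\,B_K\,b^{-1}\subseteq B^\eps\,xeb^{-1}B\subseteq Z.
\]
As $u_1\subseteq\cl(B^\eps xB)$, we obtain $\hu=u_1eb^{-1}\subseteq Z$.

{\bf (c)} Let $(\eps,\de)=(-,-)$. From $x\leq a$ we get $aex^{-1}\subseteq\cl(B^-)$, hence $aey^{-1}\subseteq Z$. Therefore $ae\,B^-y^{-1}B^-\subseteq B^-aey^{-1}B^-\subseteq Z$. As $u_2\leq y$, we obtain $\hu=aeu_2^{-1}\subseteq Z$.

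{\bf (d)} Let $(\eps,\de)=(+,-)$, so that $u_1\leq x$ and $u_2\leq y$. Write $x=a_1p$, $y=b_1q$ with $a_1,b_1\in W^J$ and $p,q\in W_K$. We first reduce to the case $p,q\in W_{K_\fin}$.

Let $a'c'e'b'^{-1}$ be the normal form of $\hw$. Here $c'\in W_{K'_\fin}$, since $\hw=\hw^\circ$. By Proposition \ref{res}, $x=(a'c'z)^\Th$ and $y=(b'z)^\Th$ for some $z\in W_{K'}$. From $R\subseteq R'$ we get $K\subseteq K'$ and so $K_\infty\subseteq K'_\infty$.

Let $\al\in\Phi_{K_\infty}$. The group $W_\Th$ fixes $\al$, and $a'c'$ and $b'$ preserve the signs of the roots in $\Phi_{K'_\infty}$. Hence $x\al$ and $y\al$ both have the sign of $z\al$. On the other hand they have the signs of $p_\infty\al$ and $q_\infty\al$. As this holds for all such $\al$, we get $p_\infty=q_\infty$.

Thus $xey^{-1}$ does not change if we replace $x,y$ by $x^{K_\infty}=a_1p_\fin$ and $y^{K_\infty}=b_1q_\fin$. The two inequalities are preserved, because $u_1,u_2\in W^{K_\infty}$. So we may assume $p,q\in W_{K_\fin}$.

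{\bf (e)} Apply the subword property to $bw_0\leq b_1q$. It gives $q'\leq q$ with $bw_0q'^{-1}\leq b_1$. Multiplication by $w_0$ reverses the order of $W_{K_\fin}$, so
\[
 u_2q^{-1}=bw_0q^{-1}\leq bw_0q'^{-1}\leq b_1 .
\]
Hence $yeu_2^{-1}=b_1e\,(u_2q^{-1})^{-1}\subseteq\cl(B^-)$, and therefore $xeu_2^{-1}\subseteq Z$.

Now $B_K=U_{K_\infty}B_{K_\fin}$, and we have $xU_{K_\infty}x^{-1}\subseteq B$ and $u_2B_{K_\fin}u_2^{-1}\subseteq B^-$. It follows that
\[
 BxB\,eu_2^{-1}=Bx\,U_{K_\infty}\,e\,B_{K_\fin}u_2^{-1}\subseteq B\,xeu_2^{-1}B^-\subseteq Z .
\]
As $u_1\subseteq\cl(BxB)$, we obtain $ac_\fin eb^{-1}=u_1eu_2^{-1}\subseteq Z$. Finally $c\geq c_\fin$, so $c\subseteq\cl(B_Kc_\fin B_K^-)$. With (\ref{levi}) this gives $\hu\subseteq Z$.
\End

The theorem also controls infinite unions of cells and provides equations.

\begin{Cor}\label{eq} Fix any pair $(\eps,\de)$.

{\bf a)} The Zariski closure of an arbitrary union of cells is the union of their closures.

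{\bf b)} Every Zariski closed union of cells is the common zero set in $M$ of the generalized minors which vanish on it.
\end{Cor}

\Proof {\bf a)} The closure is a union of cells. If it contains $\hu$, then it contains $\hu^\circ$, so $\Delta_{u_1,u_2}$ is nonzero somewhere on one of the given cells. By Theorem \ref{main}, $\hu$ lies in the closure of that cell.

{\bf b)} Let $Z$ be a closed union of cells, and let $m\in B^\eps\hu B^\de$ lie outside $Z$. The minor $\Delta_{u_1,u_2}$ is nonzero somewhere on $B^\eps mB^\de$. By Lemma \ref{minor} c), $\Delta_{x,y}(m)\neq0$ for some $x,y$ with $u_1\leq^\eps x$, $y\leq^\de u_2$. If $\Delta_{x,y}$ were nonzero somewhere on a cell $B^\eps\hw B^\de\subseteq Z$, then Lemma \ref{minor} c) and a) would give $(*)$ for $\hw$, and hence $m\in Z$. So $\Delta_{x,y}$ vanishes on $Z$.
\End

\begin{Cor}\label{anti} {\bf a)} For $(\eps,\de)\neq(+,-)$ the Zariski closure relation is a partial order on $\WD$, and every cell is open in its closure.

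{\bf b)} We have $\overline{B\hu B^-}=\overline{B\hw B^-}$ if and only if $\hu^\circ=\hw^\circ$. The cell $B\,aceb^{-1}B^-$ is open in its Zariski closure if and only if $W_K$ is finite.
\end{Cor}

\Proof Suppose that the cells of $\hu=aceb^{-1}$ and $\hw=a'c'e'b'^{-1}$, both in normal form, have the same closure. By Theorem \ref{main}, $R=R'$, and there is $z\in W_K$ with $u_1\leq^\eps a'c'z$ and $b'z\leq^\de u_2$. Projecting to $W^J$ and using symmetry, we find $a=a'$ and $b=b'$. We cancel these factors.
\begin{itemize}
\item For $\de=+$ we get $z=1$ and $c\leq^\eps c'$.
\item For $(-,-)$ we get $c'z=1$ and $c\leq c'$.
\item For $(+,-)$ we get $z_\fin=w_0$ and $c_\fin w_0\leq c'_\fin w_0$.
\end{itemize}
By symmetry, $\hu^\circ=\hw^\circ$ in each case. The converse is (\ref{circ}).

By Corollary \ref{eq} a), the complement of a cell in its closure is closed if and only if no other cell has the same closure. This gives the remaining claims.
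\End

\section{Closures in the inductive topology\label{SI}}

By Theorem \ref{main} only the pair $(+,-)$ remains. By Corollary \ref{anti} no function of $\F[M]$ can now serve as a test in general. We construct instead an open neighbourhood of each $\hu$. In the three lemmas $R$ is a fixed fundamental face.

\begin{Lemma}\label{full} Let $m\in Me$ with $mv_\La\neq0$. Then there are $g\in U$, $a\in W^J$ and $\ell\in G_K$ such that
\[
 m=g\,n_a\,\ell\,e\qquad\text{and}\qquad e\,n_a^{-1}m=\ell\,e .
\]
Moreover $G_Ke=\{m\in eMe\mid mv_\La\neq0\}$.
\end{Lemma}

\Proof For some $\hw$ we have $m=me\in B\hw Be=B\,\hw e\,B_K$. The domain of $\hw$ contains $\La$, hence $R$. So $m\in Ge$, and
\[
 Ge=\bigcup_{a\in W^J}BaB\,eG_K=\bigcup_{a\in W^J}U_a\,n_a\,G_Ke .
\]
Write $m=gn_a\ell e$ with $g\in U_a$. The group $n_a^{-1}U_an_a$ is generated by root groups $U_{-\al}$ with $\al\in\Phi^+\setminus\Phi_K$. So $en_a^{-1}m=\ell e$ by Proposition \ref{face} b).

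If also $m\in eMe$, then $gn_av_\La=m\ell^{-1}v_\La$ lies in $eV$. Its component of weight $a\La$ is nonzero, so $a\La\in R$. Proposition \ref{face} d) gives $a=1$, and then $m\in G_Ke$. The reverse inclusion is clear.
\End

\begin{Lemma}\label{open} For every $\hu=aceb^{-1}$ in normal form, the set
\[
 O(\hu):=\{\,m\in M\mid e\,n_a^{-1}\,m\,n_b\,e\in B_KB_K^-\,c\,e\,\}
\]
contains $\hu$ and is open in the inductive topology.
\end{Lemma}

\Proof Clearly $\hu\subseteq O(\hu)$. The map $m\mapsto en_a^{-1}mn_be\,n_c^{-1}$ is Zariski continuous, and it sends each $M_l$ into some $eMe\cap M_k$. So it suffices to show that $B_KB_K^-e\cap M_k$ is Zariski open in $eMe\cap M_k$.

{\bf (a)} The groups $S_i$ act locally finitely. Hence $(S_1\cdots S_n)^kTv_\La$ is contained in a finite sum of weight spaces. This is a closed condition, so the same holds for $M_kv_\La$.

Let $\ell\in B_KwB_K$, $w\in W_K$, with $\ell e\in M_k$. The vector $\ell v_\La$ has a nonzero component of weight $w\La$. As $W_K$ acts freely on $W_K\La$, only finitely many $w$ occur. The vector $\ell^{-1}v_\La$ lies in the member of the family which contains $v_\La$, and it involves only weights $\geq w^{-1}\La$. So there is a finite dimensional subspace $E\subseteq eV$ such that
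\[
 \ell^{-1}v_\La\in E\qquad\text{for all }\ell\in G_K\text{ with }\ell e\in M_k .
\]

{\bf (b)} Let $v_1,\dots,v_d$ be a basis of $E\cap\ker\xi_\La$. For $\ell\in G_K$ with $\ell e\in M_k$ we have
\begin{align*}
 \ell\in B_KB_K^-&\iff\ell^{-1}\in B_K^-B_K\iff\xi_\La(\ell^{-1}v_\La)\neq0\\
 &\iff v_\La,\ell v_1,\dots,\ell v_d\text{ are linearly independent.}
\end{align*}
By Lemma \ref{full}, the set $B_KB_K^-e\cap M_k$ is thus defined in $eMe\cap M_k$ by the open conditions $mv_\La\neq0$ and $v_\La\wedge mv_1\wedge\dots\wedge mv_d\neq0$.
\End

The next proof uses a twisted Borel subgroup $Q$ of the kind studied by Y. Billig and M. Dyer \cite{BD}; see also \cite{HX}.

\begin{Lemma}\label{block} Let $a,a_1,b,b_1\in W^J$. With $p,q$ ranging over $W_K$,
\begin{align*}
 (e\,a^{-1}Ba_1\,e)\cap G_Ke\ &\subseteq\ \bigcup_{ap\leq a_1}B_K\,p\,B_K\,e,\\
 (e\,b_1^{-1}B^-b\,e)\cap G_Ke\ &\subseteq\ \bigcup_{bq\leq b_1}B_K^-\,q^{-1}B_K^-\,e .
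\end{align*}
\end{Lemma}

\Proof Let $Q\supseteq T$ be a subgroup of $G$ which contains $U_\al$ or $U_{-\al}$ for every $\al\in\Phi$. We have
\[
 B\sigma_iB=U_{\al_i}\sigma_iB\subseteq\sigma_iB\cup U_{-\al_i}B.
\]
Use the middle expression if $U_{w\al_i}\subseteq Q$, and the last one otherwise. This shows $wB\sigma_iB\subseteq Qw\sigma_iB\cup QwB$ for all $w\in W$. The same argument applies to $B^-$. By induction on $l(y)$,
\begin{equation}\label{Q}
 wB^\pm y\subseteq\bigcup_{y'\leq y}Q\,wy'B^\pm\qquad(w,y\in W).
\end{equation}

Let $Q$ be generated by $B_K$ and the $U_{-\al}$, $\al\in\Phi^+\setminus\Phi_K$. Then $eQ=B_Ke$, and (\ref{Q}) gives
\[
 e\,a^{-1}Ba_1\,e\subseteq\bigcup_{y\leq a_1}B_K\,(e\,a^{-1}y\,e)\,B_K .
\]
A term on the right kills $v_\La$ unless $a^{-1}y\La\in R$. In that case $y=ap\theta$ with $p\in W_K$, $\theta\in W_\Th$, by Proposition \ref{face} d). Then $ap\leq y\leq a_1$, and the term equals $B_KpB_Ke$.

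For the second inclusion let $Q$ be generated by $B_K^-$ and the $U_\al$, $\al\in\Phi^+\setminus\Phi_K$. Then $Qe=eB_K^-$. Taking inverses in (\ref{Q}), we get
\[
 e\,b_1^{-1}B^-b\,e\subseteq\bigcup_{y\leq b_1}B_K^-\,(e\,y^{-1}b\,e)\,B_K^-,
\]
and we conclude as before.
\End

\begin{Theorem}\label{ind} Let $\hu=aceb^{-1}$ be in normal form, and let $\hw\in\WD$. The following are equivalent:

(i) $B\hu B^-\subseteq\cl(B\hw B^-)$.

(ii) $O(\hu)$ meets $B\hw B^-$.

(iii) There are a restriction of $\hw$ with normal form $a_1c_1eb_1^{-1}$, and elements $p,q\in W_K$, such that
\[
 ap\leq a_1,\qquad bq\leq b_1,\qquad p\,c_1q^{-1}\leq c .
\]
\end{Theorem}

\noindent{\bf Remark:} The restrictions in (iii) are listed in Proposition \ref{res}. If $\hw=w_1e'w_2^{-1}$, they exist only for $R\subseteq R'$, and they are the elements $(w_1z)\,e\,(w_2z)^{-1}$ with $z\in W_{K'}$.\medskip

\Proof {\bf (a)} By Lemma \ref{open}, (i) implies (ii).

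{\bf (b)} Assume (ii). Let $m=g\hat ng'\in O(\hu)$ with $g\in B$, $\hat n\in\hw$, $g'\in B^-$, and put
\[
 \pi:=e\,n_a^{-1}\,m\,n_b\,e\in B_KB_K^-\,c\,e .
\]
Since $\pi v_\La\neq0$, Lemma \ref{full} applies to $\hat ng'n_be$. It gives $g_1\in U$, $a_1\in W^J$ and $\ell\in G_K$ with
\[
 \hat n\,g'n_b\,e=g_1n_{a_1}\ell\,e,\qquad e\,n_{a_1}^{-1}\,\hat n\,g'n_b\,e=\ell\,e .
\]
The image of $\ell e$ contains $v_\La$. So the range of $\hw$ contains $a_1\La$, hence $a_1R$. Thus $e(a_1R)\hw$ is a restriction of $\hw$ with range $a_1R$. Let $a_1c_1eb_1^{-1}$ be its normal form. Then $en_{a_1}^{-1}\hat n=n\,e\,n_{b_1}^{-1}$ for a representative $n\in G_K$ of $c_1$. We obtain
\[
 \ell\,e=n\,(e\,n_{b_1}^{-1}g'n_b\,e),\qquad \pi=(e\,n_a^{-1}gg_1n_{a_1}e)\,\ell .
\]
These equations show that both brackets lie in $G_Ke$. By Lemma \ref{block},
\[
 \pi\in B_K\,p'B_K\;c_1\;B_K^-\,q'^{-1}B_K^-\,e
\]
for some $p',q'\in W_K$ with $ap'\leq a_1$ and $bq'\leq b_1$.

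By (\ref{tits}) for $G_K$, there are $p\leq p'$ and $q\leq q'$ with $\pi\in B_K\,pc_1q^{-1}B_K^-\,e$. They satisfy $ap\leq a_1$ and $bq\leq b_1$. On the other hand $\pi\in B_KB_K^-ce$, so (\ref{tits}) gives $c'\leq c$ with $\pi\in B_Kc'B_K^-e$. The cells of $M$ are disjoint, and hence $pc_1q^{-1}=c'\leq c$. This proves (iii).

{\bf (c)} Assume (iii), and let $Z=\cl(B\hw B^-)$. By Proposition \ref{deg} b), $ape\,a_1^{-1}\subseteq\cl(B)$ and $b_1e\,(bq)^{-1}\subseteq\cl(B^-)$. By (\ref{stable}), $Z$ contains
\[
 (ape\,a_1^{-1})\,(a_1c_1e\,b_1^{-1})\,(b_1e\,q^{-1}b^{-1})=a\,(pc_1q^{-1})\,e\,b^{-1}.
\]
Since $pc_1q^{-1}\leq c$, Proposition \ref{deg} a) and (\ref{levi}) give $\hu\subseteq Z$. This proves (i).
\End

\begin{Cor} Write $\hw\leq_{+-}\hu$ if $B\hu B^-\subseteq\cl(B\hw B^-)$. This is a partial order on $\WD$. On each orbit $WeW$ it is the order $\leq_{+-}$ of \cite[Definition 3.4]{M3}, taken with $N=J$ and $C=\Th$. In the inductive topology every cell $B\hw B^-$ is open in its closure.
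\end{Cor}

\Proof By Proposition \ref{res}, the only restriction of an element of $WeW$ which lies in $WeW$ is the element itself. So on $WeW$ the relation is given by the three inequalities of Theorem \ref{ind} (iii), with $\hw=a_1c_1eb_1^{-1}$. This is the definition in \cite{M3}.

The relation is reflexive and transitive. Suppose $\hw\leq_{+-}\hu\leq_{+-}\hw$. Then the two fundamental faces contain each other, so both elements lie in one orbit. From $a\leq ap\leq a_1$ and symmetry we get $a=a_1$ and $p=1$. Likewise $b=b_1$ and $q=1$. Hence $c_1\leq c$, and $c_1=c$ by symmetry.

Finally let $Z$ be the complement of $B\hw B^-$ in its inductive closure. If $O(\hw)$ met a cell $B\hu B^-\subseteq Z$, then Theorem \ref{ind} would give $\hu\leq_{+-}\hw$, contrary to antisymmetry. Therefore the open set $B\,O(\hw)B^-$ meets $\cl(B\hw B^-)$ exactly in $B\hw B^-$.
\End

\end{document}
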